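# The Hill–Robertson effect in the two-locus Wright–Fisher diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1966, Hill and Robertson found by simulation that two linked loci under directional selection obstruct each other in a finite population. We prove this for the two-locus Wright–Fisher diffusion with additive selection, for all selection coefficients, recombination rates and mutation rates. Starting from linkage equilibrium, the expected disequilibrium between the favoured alleles is strictly negative at every positive time. Each favoured allele responds less to selection than it would if unlinked, and its fixation probability is strictly below Kimura's value. Corresponding inequalities hold at stationarity. We also show that the statement about disequilibrium is false for three loci. The proofs use a Poissonised moment duality, whose dual processes are again Wright–Fisher diffusions, and a Lamperti time change.

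**Key words and phrases:** Hill–Robertson effect, Wright–Fisher diffusion, linkage disequilibrium, fixation probability, moment duality, Lamperti transform.

**MSC 2020 subject classifications:** 60J70, 60J60, 60J80, 92D10.

## 1 Introduction and main results

The Wright–Fisher diffusion describes allele frequencies in a large population subject to selection and random drift. At one locus it is well understood: Kimura's formula [14] gives the probability of fixation, and Wright's distribution gives the equilibrium under recurrent mutation. Loci on the same chromosome, however, do not evolve independently. Even when fitness is additive and the alleles are initially independent, drift creates associations between them, and selection acts on these associations.

Hill and Robertson [12] simulated two such loci. They found that linkage lowers the chance of fixation of the favoured alleles, and that chromosomes carrying one favoured and one unfavoured allele tend to be in excess. Felsenstein [10] named the effect, which has become one of the main explanations for the evolution of sex and recombination. Its consequences for substitution rates and for equilibrium frequencies were studied by Birky and Walsh [5] and by McVean and Charlesworth [19].

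The analytical evidence concerns limiting regimes. Barton [2] used a branching approximation for a rare favoured allele. Barton and Otto [3] obtained negative disequilibrium from an expansion around the deterministic trajectory, and Good [11] treated pairs of rare mutations. Lehmann and Rousset [16] and Lessard and Kermany [17] derived the effect from expansions for weak selection. Cuthbertson, Etheridge and Yu [7] and Bossert and Pfaffelhuber [6] analysed competing sweeps as selection tends to infinity. To our knowledge, no proof valid for general parameters has been given. The difficulty is that the moment equations do not close, and that the usual monotone couplings fail because selection at one locus can remove the favoured allele at the other.

We now define the model. A haplotype is a pair $h=(h_1,h_2)\in\{0,1\}^2$, and its fitness is $w_h=s_1h_1+s_2h_2$. At locus $i$, mutation changes $0$ to $1$ at rate $\mu_i\ge0$ and $1$ to $0$ at rate $\nu_i\ge 0$. The recombination rate is $r\ge0$. For a probability vector $x=(x_h)$, put
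$$p=x_{10}+x_{11},\qquad q=x_{01}+x_{11},\qquad D=x_{11}-pq=x_{11}x_{00}-x_{10}x_{01}.$$
The quantity $D$ is the *linkage disequilibrium*. The two-locus Wright–Fisher diffusion has generator
$$\mathcal L=\frac12\sum_{h,k}x_h(\mathbf 1_{\{h=k\}}-x_k)\,\partial_h\partial_k+\sum_h\Big(x_h(w_h-\bar w)+m_h(x)-(-1)^{h_1+h_2}rD\Big)\partial_h, \tag{1}$$
where $\bar w=s_1p+s_2q$ is the mean fitness and $m_h(x)$ is the net mutational flow into $h$. The drift is Lipschitz and does not point out of the simplex, so the martingale problem is well posed [8, Theorem 8.2.8]. We write $(p_t,q_t,D_t)$ for the resulting process.

The benchmark is the one-locus diffusion. Set
$$\beta_i(y)=s_iy(1-y)+\mu_i(1-y)-\nu_iy,\qquad \mathcal A_ig=\tfrac12y(1-y)g''+\beta_ig'.$$
Let $p^*$ and $q^*$ be the diffusions with generators $\mathcal A_1$ and $\mathcal A_2$, started from $p_0$ and $q_0$. They describe unlinked loci [9].

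We always take $s_1,s_2>0$, which for non-neutral loci is only a labelling of the alleles. Except at stationarity, we assume that
$$p_0,q_0\in(0,1)\ \text{are deterministic and}\ \ \mathbb E[D_0]\le0. \tag{$\mathbf H$}$$
The setting of [12] is $D_0=0$ with no mutation. Allowing $D_0$ to be random covers a new mutation that appears on a random background.

### 1.1 Linkage disequilibrium

Our first result determines the sign of the expected disequilibrium. The exponential weights are needed both for its proof and for its applications.

**Theorem 1.** *Assume* $(\mathbf H)$. *For all $t>0$ and $u,v\in[0,1]$,*
$$\mathbb E\big[D_t\,e^{-2s_1up_t-2s_2vq_t}\big]<0 .$$
*In particular, $\mathbb E[D_t]<0$.*

It follows that linkage slows the response to selection at all times.

**Theorem 2.** *Assume* $(\mathbf H)$. *For all $t>0$ and $0<\lambda\le2s_1$,*
$$\mathbb E[p_t]<\mathbb E[p_t^*]\qquad\text{and}\qquad\mathbb E[e^{-\lambda p_t}]>\mathbb E[e^{-\lambda p^*_t}].$$
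*The analogous inequalities hold at the second locus. In particular, the expected mean fitness is strictly smaller than for unlinked loci.*

### 1.2 Fixation

Write $c_i=1-e^{-2s_i}$. Without mutation, Kimura's fixation probabilities for the unlinked loci are
$$k_1=\frac{1-e^{-2s_1p_0}}{c_1},\qquad k_2=\frac{1-e^{-2s_2q_0}}{c_2}.$$

**Theorem 3** (Hill–Robertson effect). *Assume* $(\mathbf H)$ *and $\mu_1=\nu_1=0$. Then $p_t$ converges almost surely to a limit $p_\infty\in\{0,1\}$, and*
$$\mathbb P(p_\infty=1)<k_1 .$$

Mutation at the second locus is arbitrary here, so the theorem covers background selection as well as competing sweeps. When neither locus mutates, we can compare all four outcomes.

**Corollary 1.** *Assume* $(\mathbf H)$ *and that all mutation rates vanish. Let $P_{ab}=\mathbb P(p_\infty=a,\,q_\infty=b)$. Then*
$$P_{11}<k_1k_2,\quad P_{00}<(1-k_1)(1-k_2),\quad P_{10}>k_1(1-k_2),\quad P_{01}>(1-k_1)k_2 .$$
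*Moreover, $p_\infty$ and $q_\infty$ are strictly negatively correlated.*

### 1.3 Stationary distribution

When $\mu_i,\nu_i>0$, the one-locus diffusion converges in law to Wright's distribution
$$\pi_i(\mathrm dy)\propto y^{2\mu_i-1}(1-y)^{2\nu_i-1}e^{2s_iy}\,\mathrm dy .$$
The next theorem shows that interference persists at equilibrium.

**Theorem 4.** *Suppose that the four mutation rates are positive. Under every stationary distribution of* (1),
$$\mathbb E[D]<0,\qquad \mathbb E[p]<\int y\,\pi_1(\mathrm dy),\qquad \mathbb E[q]<\int y\,\pi_2(\mathrm dy).$$

### 1.4 Three loci

One might expect drift and directional selection to produce negative disequilibrium for any number of loci. They do not. Consider (1) on $\{0,1\}^3$, with $w_h=s_1h_1+s_2h_2+s_3h_3$ and with no mutation or recombination. Let $D$ still denote the disequilibrium between the first two loci.

**Theorem 5.** *There exist $s_1,s_2,s_3>0$, an initial state that is a product measure on $\{0,1\}^3$, and $t>0$ such that $\mathbb E[D_t]>0$.*

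Two questions remain open. We compare every finite $r$ with free recombination, but we do not prove that the fixation probability is monotone in $r$. Nor do we know whether Theorem 3 extends to three or more loci; Theorem 5 does not rule this out.

Our method comes from the work of Berzunza Ojeda and Pardo [4] on branching processes with pairwise interactions. They use generating functions to pass from a chain with quadratic rates to a Wright–Fisher-type diffusion, whose boundaries can be classified, and they use a Lamperti time change to reach a simpler branching process. We apply the first device to the mixed moments $\mathbb E[D(1-p)^m(1-q)^n]$. Up to a potential and a remainder containing $D^2$, the exponents $m$ and $n$ evolve as logistic branching processes with immigration. After Poissonisation they become Wright–Fisher diffusions, and the remainder has a fixed sign on the whole state space of these diffusions. This last fact is the new ingredient. The second device gives Theorem 5.

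Several other ingredients are known. The coordinates $(p,q,D)$ are classical, see Ohta and Kimura [20], and neutral two-locus duality is studied by Mano [18]. The one-locus dual is the ancestral selection graph of Krone and Neuhauser [15]. The exponential kernel we use appears in the one-locus self-duality of Athreya and Swart [1].

Section 2 gives examples and Section 3 establishes the duality. Theorems 1 and 2 are proved in Section 4. Theorem 3, Corollary 1 and Theorem 4 are proved in Section 5, and Theorem 5 in Section 6. Two computations are left to the Appendix.

## 2 Examples

**Example 1** (A new mutation). Let $\mu_1=\nu_1=0$ and $0<\varepsilon\le\min(q_0,1-q_0)$. Introduce the favoured allele at locus 1 at frequency $\varepsilon$, with all its copies on one background. This background is $1$ with probability $q_0$ and $0$ otherwise. Then $D_0$ equals $\varepsilon(1-q_0)$ or $-\varepsilon q_0$, and $\mathbb E[D_0]=0$. By Theorem 3, the mutation fixes with probability less than $(1-e^{-2s_1\varepsilon})/(1-e^{-2s_1})$.

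If the new mutation is instead the unfavoured allele, we take $p_0=1-\varepsilon$. It then fixes with probability greater than $(e^{2s_1\varepsilon}-1)/(e^{2s_1}-1)$. These are the two inequalities predicted in [5], for one linked locus.

**Example 2** (Competing sweeps). Suppose that there is no mutation and that the two favoured alleles start on different chromosomes, as in [6, 7]. Then $D_0=-p_0q_0<0$. Theorem 3 and Corollary 1 apply for all $s_1,s_2$ and $r$.

**Example 3** (Short times). Let $D_0=0$ and $a=p_0(1-p_0)q_0(1-q_0)$. Equation (6) below holds for all real $u,v$. Differentiating it at $t=0$ gives
$$\mathbb E\big[D_te^{-2s_1up_t-2s_2vq_t}\big]=-s_1s_2\,a\,(u+v-2uv)\,e^{-2s_1up_0-2s_2vq_0}\,t^2+O(t^3),$$
and $\mathbb E[D_t]=-\frac23s_1s_2a\,t^3+O(t^4)$. The first expression is positive for small $t$ when $u=v>1$. Thus Theorem 1 fails on every larger square $[0,1+\eta]^2$.

## 3 Duality: Wright–Fisher diffusions with a potential

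For a locus with parameters $(s,\mu,\nu)$, put $\theta=\mu+\nu$. For $j\in\{\frac12,1\}$, define operators in the variables $y$ and $u$ by
$$\mathcal M^jg=\mathcal Ag+j(1-2y)g'+\beta'g,$$
$$\mathcal N^jf=\tfrac12u(1-u)f''+\big(1-(2j+\theta)u+su(1-u)\big)f'+\big(s-\theta-2s(j+\mu)u\big)f .$$
A subscript will indicate the locus. Note that $(\mathcal Ag)'=\mathcal M^{1/2}g'$. The next two lemmas are proved in the Appendix.

**Lemma 1.** *Let $g_1=g_1(p)$ and $g_2=g_2(q)$ be smooth, and put $\Xi=s_2g_1'g_2+s_1g_1g_2'+g_1'g_2'$. Then*
$$\mathcal L(g_1g_2)=(\mathcal A_1g_1)g_2+g_1(\mathcal A_2g_2)+D\,\Xi, \tag{2}$$
$$\mathcal L(Dg_1g_2)=D\big[(\mathcal M^1_1g_1)g_2+g_1(\mathcal M^1_2g_2)-(1+r)g_1g_2\big]+D^2\,\Xi. \tag{3}$$
*Moreover,*
$$\mathrm d\langle D\rangle_t=\big[p_t(1-p_t)q_t(1-q_t)+(1-2p_t)(1-2q_t)D_t-D_t^2\big]\mathrm dt. \tag{4}$$

To see where $\mathcal N^1$ comes from, omit mutation and put $e_m=(1-y)^m$. Then
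$$\mathcal M^1e_m=s(m+2)(e_{m+1}-e_m)+\binom{m+1}2(e_{m-1}-e_m)+(s-m)e_m .$$
This is a moment duality with a branching process with immigration and pairwise competition, weighted by a potential. For these test functions $\Xi$ changes sign. We therefore let $m$ be Poisson with mean $2su$, which replaces $e_m$ by $e^{-2suy}$.

**Lemma 2.** *Let $e(u,y)=e^{-2suy}$ and $\psi(u)=\int_0^1e(u,y)\,\mathrm dy$.*

(i) *For $j\in\{\frac12,1\}$, we have $\mathcal M^je=\mathcal N^je$, where $\mathcal M^j$ acts on $y$ and $\mathcal N^j$ acts on $u$.*

(ii) *$\mathcal N^1\psi\le0$ on $[0,1]$.*

For $g_1=e^{-2s_1up}$ and $g_2=e^{-2s_2vq}$, we find
$$\Xi=-\kappa(u,v)\,g_1g_2,\qquad\text{where}\qquad\kappa(u,v)=2s_1s_2\big[u(1-v)+v(1-u)\big]. \tag{5}$$
The function $\kappa$ is nonnegative on $[0,1]^2$, and positive when $u\in(0,1)$.

The dual process stays in this square. Indeed, $\mathcal N^j$ is the sum of a bounded potential $V$ and the generator of
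$$\mathrm dU_t=\big(1-(2j+\theta)U_t+sU_t(1-U_t)\big)\mathrm dt+\sqrt{U_t(1-U_t)}\,\mathrm dB_t .$$
The drift equals $1$ at $0$ and $1-2j-\theta\le0$ at $1$. So $U$ is a Wright–Fisher diffusion on $[0,1]$.

For $j=1$, its mutation rates are $1$ and $1+\theta$. Both exceed $\frac12$, so both endpoints are entrance boundaries [13, Chapter 15]. Hence in this case $U_t\in(0,1)$ almost surely for every $t>0$ and every starting point.

Define the positive semigroup
$$T^j_tf(u)=\mathbb E_u\big[e^{\int_0^tV(U_\tau)\mathrm d\tau}f(U_t)\big].$$
On $[0,1]^2$, put
$$\mathbf N=\mathcal N_1^1+\mathcal N_2^1-(1+r),\qquad \mathbf T_t=e^{-(1+r)t}\,T^1_{1,t}\otimes T^1_{2,t},$$
where $\mathcal N_1^1$ acts on $u$ and $\mathcal N^1_2$ acts on $v$. The semigroup $\mathbf T$ is built from two independent copies of the above construction, one for each locus.

**Lemma 3.** *Let $(\mathcal N,T)$ be either $(\mathcal N^j,T^j)$ or $(\mathbf N,\mathbf T)$. Suppose that $\Phi$ is $C^{1,2}$ up to the boundary and that $\partial_t\Phi_t=\mathcal N\Phi_t+\Psi_t$. Then*
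$$\Phi_t=T_t\Phi_0+\int_0^tT_\tau\Psi_{t-\tau}\,\mathrm d\tau .$$

*Proof.* Let $U$ be the underlying diffusion, and let $R_\tau$ be the exponential of the integrated potential. By Itô's formula, $R_\tau\Phi_{t-\tau}(U_\tau)$ has drift $-R_\tau\Psi_{t-\tau}(U_\tau)$. All coefficients are bounded on $[0,t]$, so we may take expectations. ∎

For an arbitrary initial law, set
$$F_t(u,v)=\mathbb E\big[D_te^{-2s_1up_t-2s_2vq_t}\big],\qquad H_t(u,v)=\mathbb E\big[D_t^2e^{-2s_1up_t-2s_2vq_t}\big].$$
The process is bounded and continuous. Therefore these functions are smooth in $(u,v)$ and continuously differentiable in $t$, and derivatives in $(u,v)$ commute with the expectation. Dynkin's formula, (3), (5) and Lemma 2(i) give
$$\partial_tF_t=\mathbf NF_t-\kappa H_t . \tag{6}$$

**Proposition 1.** *For every initial law and every $t\ge0$, on $[0,1]^2$,*
$$F_t=\mathbf T_tF_0-\int_0^t\mathbf T_\tau(\kappa H_{t-\tau})\,\mathrm d\tau . \tag{7}$$
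*Moreover, for every $\tau>0$, we have $\mathbf T_\tau\kappa>0$ and $\mathbf T_\tau1\le e^{2s_1+2s_2-(1+r)\tau}$.*

*Proof.* Identity (7) follows from (6) and Lemma 3. The first coordinate of the dual process lies in $(0,1)$ at time $\tau>0$, so $\mathbf T_\tau\kappa>0$.

Apply Lemma 3 to the time-independent function $\psi$. Lemma 2(ii) gives $T^1_\tau\psi\le\psi$. Since $e^{-2s}\le\psi\le1$, we obtain $T^1_\tau1\le e^{2s}$, and the last bound follows. ∎

## 4 Disequilibrium and response: Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Under $(\mathbf H)$ we have $F_0\le0$. Also $H_\tau\ge e^{-2s_1-2s_2}\,\mathbb E[D_\tau^2]$ on $[0,1]^2$. Thus (7) gives
$$F_t\le-e^{-2s_1-2s_2}\int_0^t\mathbb E[D_{t-\tau}^2]\;\mathbf T_\tau\kappa\;\mathrm d\tau .$$
Since $\mathbf T_\tau\kappa>0$, it suffices to show that the continuous function $\tau\mapsto\mathbb E[D_\tau^2]$ does not vanish identically on $[0,t]$.

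Suppose that it did. Then $D$, and hence $\langle D\rangle$, would vanish on $[0,t]$ almost surely. By (4), this would force
$$\int_0^tp_\tau(1-p_\tau)q_\tau(1-q_\tau)\,\mathrm d\tau=0 .$$
This is impossible, because $p_0,q_0\in(0,1)$ and the paths are continuous. ∎

*Proof of Theorem 2.* For $u\in[0,1]$, let $\varphi_u(y)=\int_0^ye^{-2s_1uz}\,\mathrm dz$. We have $\mathcal A_1\varphi_u(0)=\mu_1$. Integrate the identity $(\mathcal A_1\varphi_u)'=\mathcal M_1^{1/2}\varphi_u'$ in $y$ and use Lemma 2(i). This gives
$$\mathcal A_1\varphi_u(y)=\mu_1+\mathcal N_1^{1/2}\varphi_u(y),$$
where the operator on the right acts on $u$. By (2) with $g_2=1$,
$$\mathcal L\varphi_u(p)=\mathcal A_1\varphi_u(p)+s_2De^{-2s_1up}. \tag{8}$$
Therefore $\Delta_t(u)=\mathbb E[\varphi_u(p_t)]-\mathbb E[\varphi_u(p_t^*)]$ satisfies
$$\partial_t\Delta_t=\mathcal N_1^{1/2}\Delta_t+s_2F_t(\cdot,0),\qquad\Delta_0=0 .$$
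Lemma 3 yields
$$\Delta_t=s_2\int_0^tT^{1/2}_{1,\tau}\big[F_{t-\tau}(\cdot,0)\big]\,\mathrm d\tau . \tag{9}$$
This identity holds for any initial law, provided that $p_0^*$ has the law of $p_0$.

Under $(\mathbf H)$, Theorem 1 shows that $\Delta_t(u)<0$ for all $t>0$ and $u\in[0,1]$. The choice $u=0$ gives the first inequality, and $u=\lambda/(2s_1)$ gives the second. The second locus is treated symmetrically. ∎

## 5 Fixation and stationarity: Proofs of Theorem 3, Corollary 1 and Theorem 4

*Proof of Theorem 3.* Since $D=(1-p)x_{11}-px_{01}$, we have $|D|\le p(1-p)$. For $\lambda=2(s_1+s_2+1)$, identity (2) then gives
$$\mathcal Le^{-\lambda p}\ge\lambda\,p(1-p)e^{-\lambda p}.$$
So $e^{-\lambda p_t}$ is a bounded submartingale, and $\mathbb E\int_0^\infty p_t(1-p_t)\,\mathrm dt<\infty$. It follows that $p_t$ converges almost surely, with limit in $\{0,1\}$.

As $\mu_1=\nu_1=0$, we have $\mathcal A_1\varphi_1=0$. Also $\varphi_1(0)=0$, $\varphi_1(1)=c_1/(2s_1)$ and $\varphi_1(p_0)=k_1\varphi_1(1)$. Apply Dynkin's formula to (8) with $u=1$, and let $t\to\infty$. We obtain
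$$\mathbb P(p_\infty=1)=k_1+\frac{2s_1s_2}{c_1}\int_0^\infty F_t(1,0)\,\mathrm dt .$$
The integrand is strictly negative for $t>0$ by Theorem 1. ∎

*Proof of Corollary 1.* By Theorem 3, applied at each locus, the numbers
$$\delta_1=k_1-\mathbb P(p_\infty=1),\qquad\delta_2=k_2-\mathbb P(q_\infty=1)$$
are positive. Since $\kappa(1,1)=0$, identities (2) and (5) recover the classical fact that $e^{-2s_1p_t-2s_2q_t}$ is a martingale. Hence
$$\mathbb E\big[(1-c_1p_\infty)(1-c_2q_\infty)\big]=(1-c_1k_1)(1-c_2k_2).$$
Expanding both sides gives $P_{11}$, and the marginals then give the other probabilities:
$$\begin{aligned}
P_{11}&=k_1k_2-c_2^{-1}\delta_1-c_1^{-1}\delta_2,\\
P_{10}&=k_1(1-k_2)+(c_2^{-1}-1)\delta_1+c_1^{-1}\delta_2,\\
P_{01}&=(1-k_1)k_2+c_2^{-1}\delta_1+(c_1^{-1}-1)\delta_2,\\
P_{00}&=(1-k_1)(1-k_2)-(c_2^{-1}-1)\delta_1-(c_1^{-1}-1)\delta_2 .
\end{aligned}$$
The four inequalities follow because $c_i<1$. Finally,
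$$\operatorname{Cov}(p_\infty,q_\infty)=-(c_2^{-1}-k_2)\delta_1-(c_1^{-1}-k_1)\delta_2-\delta_1\delta_2<0 .\qquad∎$$

*Proof of Theorem 4.* Start the process from a stationary distribution. We first check that $p$ and $q$ have no atoms at $0$ or $1$. Stationarity gives $\mathbb E[\mathcal L(1-p)^n]=0$, that is,
$$\tfrac{n-1}2\,\mathbb E\big[p(1-p)^{n-1}\big]=\mathbb E\big[(1-p)^{n-1}(\beta_1(p)+s_2D)\big].$$
Let $n\to\infty$. By bounded convergence, the left side tends to $0$. The right side tends to $\mu_1\mathbb P(p=0)$, because $D=0$ when $p=0$. So $\mathbb P(p=0)=0$, and the other three cases are symmetric. As in the proof of Theorem 1, (4) now implies that $\mathbb E[D^2]>0$.

The functions $F$ and $H$ do not depend on time. Let $t\to\infty$ in (7) and use the two bounds of Proposition 1. We get
$$F=-\int_0^\infty\mathbf T_\tau(\kappa H)\,\mathrm d\tau<0\qquad\text{on }[0,1]^2 .$$
In particular $\mathbb E[D]=F(0,0)<0$.

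By (9), the difference $\Delta_t(0)=\mathbb E[p]-\mathbb E[p_t^*]$ is negative and decreasing for $t>0$. Since $p^*_t$ converges in law to $\pi_1$, this proves the inequality for $p$. The inequality for $q$ follows by symmetry. ∎

## 6 Three loci and the Lamperti transform: Proof of Theorem 5

We make the third allele rare and strongly favoured. When it becomes common, it typically descends from a single chromosome and carries that chromosome's first two alleles with it.

*Proof of Theorem 5.* Fix $m\ge1$ and $\gamma>0$. For large $\sigma$, set
$$t_\sigma=\frac{\log(m\sigma)}\sigma,\qquad s_1=s_2=\frac{\log2}{t_\sigma},\qquad s_3=\sigma .$$
Start from the product measure with allele frequencies $\frac12$, $\frac12$ and $\gamma/\sigma$. We identify the limit of $\mathbb E[D_{t_\sigma}]$ as $\sigma\to\infty$, and then choose $m$ and $\gamma$.

**Step 1: the time change.** Let $(Z_h)$ be a nonnegative weak solution of
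$$\mathrm dZ_h=w_hZ_h\,\mathrm dt+\sqrt{Z_hS}\;\mathrm dB_h,\qquad S=\sum_kZ_k,\qquad Z_h(0)=x_h(0),$$
where the $B_h$ are independent Brownian motions. Such a solution exists because the coefficients are continuous, have linear growth and vanish when $Z_h=0$. The process $S$ has drift at most $(\max_h w_h)S$ in absolute value and bracket $S^2\,\mathrm dt$, so it stays positive. By Itô's formula, $Z/S$ is the three-locus Wright–Fisher diffusion.

Put
$$M_h(t)=e^{-w_ht}Z_h(t),\qquad C_h(t)=\int_0^te^{-w_h\tau}S(\tau)\,\mathrm d\tau .$$
Then $\mathrm dM_h=\sqrt{M_hC_h'}\,\mathrm dB_h$.

The local martingales $\int\sqrt{\sigma C_h'}\,\mathrm dB_h$ are orthogonal. By Knight's theorem [21, Chapter V, §1], on a possibly enlarged space they are independent Brownian motions $W_h$ run with the clocks $\sigma C_h$. Pathwise uniqueness for the equation $\mathrm dY=\sqrt Y\,\mathrm dW$ then gives, when $h_3=1$,
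$$\sigma M_h(t)=Y_h(\sigma C_h(t)). \tag{10}$$
Here the $Y_h$ are independent solutions of that equation, started from $\gamma/4$. Their joint law does not depend on $\sigma$.

**Step 2: the limit.** Each $M_h$ is a nonnegative supermartingale. So, with probability at least $1-8/R$, we have $\sup_tM_h(t)\le Rx_h(0)$ for all $h$. On this event,
$$S(t)\le4R(1+\gamma m)\qquad\text{for }t\le t_\sigma. \tag{11}$$

Let $h_3=0$. Since $t_\sigma\to0$, (11) shows that $\langle M_h\rangle_{t_\sigma}\to0$ in probability. Hence $M_h\to\frac14$ uniformly on $[0,t_\sigma]$, in probability.

Now fix $\tau_0>0$. On $[0,\tau_0/\sigma]$, the factors $e^{w_ht}$ with $h_3=0$ tend uniformly to $1$. On the event above, the total mass with $h_3=1$ is at most $4Re^{\tau_0}\gamma/\sigma$ during this interval. So $S\to1$ uniformly on it, in probability.

For $h_3=1$, we have $w_h/\sigma\ge1$ and $w_h/\sigma\to1$. Using (11) to bound the tail of the integral, we obtain
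$$\sigma C_h(t_\sigma)=\int_0^{\log(m\sigma)}e^{-w_h\tau/\sigma}S(\tau/\sigma)\,\mathrm d\tau\longrightarrow1\qquad\text{in probability.}$$

We have $e^{s_1t_\sigma}=e^{s_2t_\sigma}=2$ and $e^{s_3t_\sigma}=m\sigma$. By (10) and the continuity of the $Y_h$, jointly in $a,b\in\{0,1\}$,
$$Z_{ab0}(t_\sigma)+Z_{ab1}(t_\sigma)\ \Longrightarrow\ \tfrac14\,2^{a+b}\,\xi_{ab},\qquad \xi_{ab}=1+4mY_{ab1}(1).$$
Since $D$ is bounded, it follows that
$$\lim_{\sigma\to\infty}\mathbb E[D_{t_\sigma}]=\mathbb E\left[\frac{4(\xi_{11}\xi_{00}-\xi_{10}\xi_{01})}{(4\xi_{11}+2\xi_{10}+2\xi_{01}+\xi_{00})^2}\right]. \tag{12}$$

**Step 3: the sign.** The Feller diffusion satisfies
$$\mathbb E[e^{-\lambda Y(1)}]=\exp\Big(-\frac{Y(0)\lambda}{1+\lambda/2}\Big).$$
So the variables $\xi_{ab}-1$ are independent, and each is a sum of a Poisson$(\gamma/2)$ number of exponential variables with mean $2m$.

The ratio in (12) is bounded by $\frac14$, and it vanishes when none of these summands is present. Considering the four ways of having exactly one summand, we find that as $\gamma\to0$ the right side of (12) equals
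$$\frac\gamma m\int_0^\infty\phi(y)\,e^{-y/(2m)}\,\mathrm dy+O(\gamma^2),$$
where
$$\phi(y)=\frac{y}{(9+4y)^2}+\frac y{(9+y)^2}-\frac{2y}{(9+2y)^2}.$$
The function $\phi$ is bounded, and $y\phi(y)\to\frac9{16}$ as $y\to\infty$. So the integral tends to $+\infty$ as $m\to\infty$.

Choose $m$ so that the integral is positive. Then choose $\gamma$ so small that (12) is positive, and finally choose $\sigma$ large. ∎

## A Appendix

*Proof of Lemma 1.* Let $(h_1,h_2)$ have law $x$. Under (1), the bracket of two smooth functions of $x$ is the covariance of their gradients, viewed as functions of $h$. The selective drift of a function is the covariance of its gradient with $w$.

Up to additive constants, the gradients of $p$, $q$ and $D$ are $h_1$, $h_2$ and $(h_1-p)(h_2-q)$. Use the identity
$$(h_1-p)^2=p(1-p)+(1-2p)(h_1-p)$$
and its analogue for $h_2$. We obtain (4), and the following brackets per unit time:
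$$\langle p\rangle'=p(1-p),\qquad\langle q\rangle'=q(1-q),\qquad\langle p,q\rangle'=D,$$
$$\langle p,D\rangle'=(1-2p)D,\qquad\langle q,D\rangle'=(1-2q)D .$$
The drifts of $p$ and $q$ are $\beta_1(p)+s_2D$ and $\beta_2(q)+s_1D$.

The drift of $D$ has four parts. Selection contributes $s_1(1-2p)D+s_2(1-2q)D$, mutation contributes $-(\theta_1+\theta_2)D$, and recombination contributes $-rD$. The Itô correction for the term $-pq$ is $-D$. Altogether,
$$\mathcal LD=\big(\beta_1'(p)+\beta_2'(q)-1-r\big)D .$$
Itô's formula now gives (2). The product rule
$$\mathcal L(Dg_1g_2)=g_1g_2\,\mathcal LD+D\,\mathcal L(g_1g_2)+(1-2p)Dg_1'g_2+(1-2q)Dg_1g_2'$$
gives (3). ∎

*Proof of Lemma 2.* (i) Direct differentiation shows that both $\mathcal M^je/e$ and $\mathcal N^je/e$ equal
$$-2s^2u(1-u)y(1-y)+2s(2j+\theta)uy-2sy-2s(j+\mu)u+s-\theta .$$

(ii) We can write
$$\mathcal M^1g=\big(\tfrac12y(1-y)g\big)''+(\beta g)'+g .$$
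Take $g=e(u,\cdot)$ and integrate over $y\in[0,1]$. By part (i),
$$\mathcal N^1\psi(u)=\int_0^1g(y)\,\mathrm dy-\frac{g(0)+g(1)}2-\mu g(0)-\nu g(1).$$
This is nonpositive because $g$ is positive and convex. ∎
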